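\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\newcommand{\cP}{{\mathscr P}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\AC}{{\rm AC}}
\newcommand{\DC}{{\rm DC}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\tcf}{{\rm tcf}}
\newcommand{\pstcf}{\text{\rm ps-tcf}}
\newcommand{\pspcf}{\text{\rm ps-pcf}}
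\newcommand{\hrtg}{{\rm hrtg}}
\newcommand{\wlor}{{\rm wlor}}
\newcommand{\dual}{{\rm dual}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\rest}{{\restriction}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pa}{\Pi\bar\alpha}
\newcommand{\Then}{\underline{Then}}

\begin{document}

\title{Canonical filters for progressive products with little choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved from $\AC_{\cP(Y)}$ that each pseudo true cofinality $\lambda$ of
$\prod_{t\in Y}\alpha_t$ has a least $\aleph_1$-complete filter, provided
$\cf(\alpha_t)\ge\hrtg(\cP(Y))$. We lower the bound to the optimal
$\cf(\alpha_t)>|Y|$, for arbitrary filters. For true cofinalities this holds for
every $\lambda$. For pseudo true cofinalities it holds for every $\lambda$ except
possibly those which are quotients of $\cP(Y)$ but do not embed into it. We also
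obtain generators. Relative to large cardinals, $\DC+\AC_Y$ does not yield canonical
filters, and $\DC+\AC_{\cP(Y)}$ does not yield generators for pseudo pcf.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\bigskip

\noindent \S0\quad Introduction
\medskip

\noindent \S1\quad Canonical filters
\begin{enumerate}
\item[] [Under $\AC_{\cP(Y)}$ and $\cf(\alpha_t)>|Y|$, the filters with a given true
cofinality are closed under intersections (\ref{true}). Pseudo true cofinality is
treated in \ref{pseudo} and \ref{canon}.]
\end{enumerate}

\noindent \S2\quad Directedness and generators
\begin{enumerate}
\item[] [With the same bound, sequences of length $\le\lambda$ are bounded modulo
$J_{\le\lambda}$ (\ref{dir}), and generators follow (\ref{gen}).]
\end{enumerate}

\noindent \S3\quad The amount of choice needed
\begin{enumerate}
\item[] [In \S(3A) we describe symmetric submodels of a Prikry extension. One of them
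lacks a generator (\S(3B)) and another lacks a canonical filter (\S(3C)).]
\end{enumerate}

\section{Introduction}

We work in $\ZF$. Let $Y$ be an infinite set and
$\bar\alpha=\langle\alpha_t:t\in Y\rangle$ a sequence of limit ordinals. As in
\cite{Sh:835}, $\hrtg(X)$ is the first nonzero ordinal onto which $X$ cannot be
mapped, and $\wlor(X)$ is the first ordinal which does not embed into $X$. The axiom
$\AC_X$ gives choice functions for $X$-indexed families of nonempty sets.

In $\ZFC$, pcf theory applies to $\Pa$ as soon as $\cf(\alpha_t)>|Y|$ for all $t$;
see \cite{Sh:g}, \cite{AM}. Shelah began the theory with restricted choice in
\cite{Sh:497} and continued it along two lines. In \cite{Sh:835} and \cite{Sh:1005}
he gets true cofinalities from $\DC$ together with a well ordering of countable sets
of ordinals, or weaker relatives of it. Typically the cofinalities are large compared
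to $Y$, though \cite[\S(2A)]{Sh:1005} relaxes this, notably for countable $Y$. In
\cite[\S5]{Sh:938} and \cite{Sh:955} no such well ordering is assumed, and scales are
replaced by increasing sequences of \emph{sets} of functions. The Canonical Filter
Theorem \cite[1.2]{Sh:955} then gives, for each pseudo true cofinality $\lambda$, a
least $\aleph_1$-complete filter realizing it. Its hypotheses are $\AC_{\cP(Y)}$ and
$\cf(\alpha_t)\ge\hrtg(\cP(Y))$. Under choice the second reads
$\cf(\alpha_t)>2^{|Y|}$, an exponential above the $\ZFC$ bound.

Our main result removes this exponential. Assume $\AC_{\cP(Y)}$ and
$\cf(\alpha_t)>|Y|$ for all $t$. Let $\bbD$ be any nonempty set of filters on $Y$.
\begin{enumerate}
\item[(I)] If $\Pa$ has true cofinality $\lambda$ modulo each member of $\bbD$, then
it has true cofinality $\lambda$ modulo $\bigcap\bbD$ (Theorem \ref{true}).
\item[(II)] The same holds for pseudo true cofinality if $\lambda<\wlor(\cP(Y))$ or
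$\lambda\ge\hrtg(\cP(Y))$ (Theorem \ref{pseudo}).
\end{enumerate}
Neither $\DC$ nor completeness of the filters is used. The hypotheses of
\cite[1.2]{Sh:955} imply $\lambda\ge\hrtg(\cP(Y))$, by \cite[1.1]{Sh:955}, so (II)
contains that theorem. Moreover, (II) covers every $\lambda$ if $\AC_\gamma$ holds
for all $\gamma<\hrtg(\cP(Y))$. This is the extra assumption made for generating
sequences in \cite[1.7(3)]{Sh:955}, and it follows from $\AC_{\cP(\cP(Y))}$.

With small cofinalities we can no longer take suprema of $\cP(Y)$ many functions.
The $\ZFC$ proof uses recursions of length $|Y|^+$ instead, and we do not have the
dependent choices for these. So we carry out the recursions in inner models of $\ZFC$
closed under the relevant choice functions, each time only up to the $|Y|^+$ of the
model.

In \S2 we get generators with the same bound. For true cofinalities $\AC_{\cP(Y)}$
suffices; for a pseudo true cofinality $\lambda$ we add $\AC_\lambda$.

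The hypotheses are sharp in three respects, the last two relative to large cardinals.
First, $\cf(\alpha_t)\ge|Y|$ is not enough (\ref{sharp}). Second, in (I) and (II) we
cannot replace $\AC_{\cP(Y)}$ by $\DC$ together with $\AC_X$ for all $X$ of power
$<|\cP(Y)|$ (\ref{nofilter}). Third, for generators we cannot replace $\AC_\lambda$
by $\DC+\AC_{<\lambda}$ (\ref{nogen}). The last model satisfies the hypotheses of the
Generator Existence Claim \cite[1.5(2)]{Sh:955} but not its conclusion, so that claim
needs an additional assumption; see \ref{gap}. All references to \cite{Sh:955} are to
its arXiv version.

One range of $\lambda$ is not settled here.

\begin{question}
Does (II) hold when $\wlor(\cP(Y))\le\lambda<\hrtg(\cP(Y))$? By (I), a counterexample
must involve a filter with a pseudo true cofinality which is not a true cofinality.
\end{question}

\section{Canonical filters}

\begin{hypothesis}\label{hyp}
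In \S1 and \S2 we assume $\AC_{\cP(Y)}$. So $Y$ is well orderable, and we take it to
be an infinite cardinal $\kappa$. Let $\theta=\hrtg(\cP(\kappa))$ and
$\theta^-=\wlor(\cP(\kappa))$.
\end{hypothesis}

Thus $\kappa^+\le\theta^-\le\theta$, and $\AC_\gamma$ holds for $\gamma<\theta^-$.
Also $|{}^\kappa\cP(\kappa)|=|\cP(\kappa)|$. We shall often use that, provably in
$\ZF$, no strictly $\subseteq$-increasing sequence of subsets of $\kappa$ has length
$\kappa^+$: the minima of the successive differences would be distinct.

Filters are proper. A set is $D$-null if its complement is in $D$. The null sets form
the ideal $\dual(D)$ and the others form $D^+$. For $A\in D^+$, $D+A$ is the filter
generated by $D\cup\{A\}$. Suprema of functions are pointwise, and ``bounded'' means
bounded by a member of $\Pa$.

\begin{definition}
Let $\lambda$ be a regular cardinal and $D$ a filter on $\kappa$.

\noindent 1) $\pstcf(\Pa,<_D)=\lambda$ means that there are nonempty sets
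$\cF_\xi\subseteq\Pa$ $(\xi<\lambda)$ with union cofinal in $(\Pa,<_D)$, such that
$f<_Dg$ whenever $f\in\cF_\xi$, $g\in\cF_\zeta$ and $\xi<\zeta$.

\noindent 2) $\tcf(\Pa,<_D)=\lambda$ means that there is a \emph{scale} of length
$\lambda$, that is, a $<_D$-increasing cofinal sequence of members of $\Pa$.

\noindent 3) A \emph{$\lambda$-gauge} for $D$ is a function $r:\Pa\to\lambda$ such
that $\{f:r(f)\le\xi\}$ is bounded modulo $D$ for each $\xi<\lambda$.
\end{definition}

\begin{observation}\label{basic}
1) $\pstcf(\Pa,<_D)=\lambda$ iff $D$ has a $\lambda$-gauge.

\noindent 2) In this case every $\cG\subseteq\Pa$ with $\hrtg(\cG)\le\lambda$ is
bounded modulo $D$, and $\lambda$ is unique. Both $\pstcf$ and $\tcf$ are preserved
by extending $D$ and by changing $\bar\alpha$ on a null set.

\noindent 3) Replacing each $\alpha_t$ by $\cf(\alpha_t)$ changes neither $\pstcf$
nor $\tcf$.

\noindent 4) Let $\nu>\kappa$ be regular and $Y_\nu=\{t:\alpha_t=\nu\}$. If
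$Y_\nu\in D$ then $\tcf(\Pa,<_D)=\nu$. If $\pstcf(\Pa,<_D)=\lambda\ne\nu$ then
$Y_\nu$ is $D$-null.
\end{observation}

\begin{proof}
1) Given $\langle\cF_\xi:\xi<\lambda\rangle$, let $r(f)$ be the first $\xi$ such that
$f$ is $<_D$ some member of $\cF_\xi$. Conversely, given $r$, let
$\cG_\xi=\{f:r(f)\le\xi\}$. Define an increasing continuous sequence
$\langle\xi_i:i<\lambda\rangle$ with $\xi_0=0$, letting $\xi_{i+1}$ be the first
$\xi>\xi_i$ such that $\cG_\xi$ contains a $<_D$-bound of $\cG_{\xi_i}$. Let $\cF_i$
be the set of all such bounds in $\cG_{\xi_{i+1}}$.

2) The set $r[\cG]$ has order type $<\lambda$, so it is bounded in $\lambda$. Suppose
$\langle\cF_\xi:\xi<\lambda'\rangle$ witnesses a second value $\lambda'<\lambda$.
Then $\sup_\xi\min r[\cF_\xi]<\lambda$, so a bounded set meets every $\cF_\xi$, which
is impossible. The last assertion is immediate.

3) By $\AC_\kappa$ choose cofinal $C_t\subseteq\alpha_t$ of order type
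$\cf(\alpha_t)$, and round functions up into $\prod_tC_t$. Gauges are transferred by
restriction and by composition with rounding. A scale in $\prod_tC_t$ is a scale in
$\Pa$, and a scale in $\Pa$ can be rounded up and thinned out.

4) The constant functions give the first assertion. For the second apply it, with
part (2), to $D+Y_\nu$.
\end{proof}

We shall apply two theorems of Shelah inside inner models.

\begin{fact}[$\ZFC$]\label{zfc}
1) Let each $\alpha_t$ $(t<\kappa)$ be a regular cardinal $>\kappa$. The set of
filters $D$ on $\kappa$ with $\tcf(\Pa,<_D)=\lambda$ is closed under intersections of
nonempty families.

\noindent 2) (Club guessing) If $\chi$ is regular uncountable and $\rho=\chi^{++}$,
there are sets $C_\beta\subseteq\rho$ $(\beta<\rho)$ of order type $\chi$ such that
every club of $\rho$ includes one of them.
\end{fact}

See \cite{Sh:g}, or \cite[\S4 and \S2]{AM}. Part (1) is usually stated for the set
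$\mathfrak a=\Rang(\bar\alpha)$: a filter on $\mathfrak a$ gives true cofinality
$\lambda\in{\rm pcf}(\mathfrak a)$ iff it contains the generator for $\lambda$ and the
complements of the members of $J_{<\lambda}[\mathfrak a]$. We may pass from $D$ to its
image on $\mathfrak a$, since the functions which are constant on each $Y_\nu$ are
pointwise cofinal in $\Pa$.

\begin{theorem}\label{true}
\underline{The Intersection Theorem} {\rm[}$\AC_{\cP(\kappa)}${\rm]}
Assume $\cf(\alpha_t)>\kappa$ for $t<\kappa$, and $\bbD$ is a nonempty set of filters
on $\kappa$ with $\tcf(\Pa,<_D)=\lambda$ for all $D\in\bbD$. \Then\
$\tcf(\Pa,<_{D_*})=\lambda$, where $D_*=\bigcap\bbD$.
\end{theorem}

Stages C and D below adapt Shelah's $\ZFC$ arguments for exact upper bounds and for
universal sequences, respectively (see \cite{AM}).

\begin{proof}
\underline{Stage A}: Reductions.

By \ref{basic}(3) we may assume that each $\alpha_t$ is regular. Let
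$\sigma=\kappa^{+3}$ and $Y_0=\{t:\alpha_t\le\sigma\}$, so $\bar\alpha$ takes at most
three values on $Y_0$.

Suppose $\lambda\le\sigma$. Outside $Y_0$ the supremum of a scale of length $\lambda$
is below $\bar\alpha$, so $Y_0\in D$ for each $D\in\bbD$. By \ref{basic}(4) we get
$Y_\lambda\in D_*$, and we are done. So assume $\lambda>\sigma$. By \ref{basic}(4),
$Y_0$ is $D_*$-null. Changing $\alpha_t$ to $\lambda$ on $Y_0$, we have
\begin{enumerate}
\item[$(*)_1$] $\lambda$ and all the $\alpha_t$ are regular and $>\sigma$.
\end{enumerate}

\medskip\noindent
\underline{Stage B}: Scales in inner models.

If $A\in D_*^+$ then $A\in D^+$ for some $D\in\bbD$, and $D+A$ gives true cofinality
$\lambda$. So by $\AC_{\cP(\kappa)}$ we can choose, for $A\in D_*^+$,
\begin{enumerate}
\item[$(*)_2$] a filter $D_A\supseteq D_*\cup\{A\}$ and a scale
$\bar s^A=\langle s^A_\xi:\xi<\lambda\rangle$ modulo $D_A$.
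\end{enumerate}
We also fix $\bar e=\langle e_\delta:\delta<\lambda\rangle$. If $\lambda<\theta^-$,
use $\AC_\lambda$ to choose a closed unbounded $e_\delta\subseteq\delta$ of order type
$\cf(\delta)$ for each limit $\delta$ with $\cf(\delta)\le\sigma$. In all other cases
let $e_\delta=\emptyset$.

Let $S$ consist of all tuples of the following forms:
\[
(0,t,\alpha_t),\quad (1,\delta,\xi)\text{ with }\xi\in e_\delta,\quad
(2,A,B)\text{ with }B\in D_A,\quad (3,A,\xi,t,s^A_\xi(t)).
\]
Consider any model $M=L[S,T]$, constructed relative to $S$ and a further set $T$ as
predicates. It satisfies $\ZFC$, and $S\cap M\in M$. So $M$ contains $\bar\alpha$,
$\bar e$ and $\langle(D_A\cap M,\bar s^A):A\in D_*^+\cap M\rangle$. Now
\begin{enumerate}
\item[$(*)_3$] $D_*\cap M\in M$, and in $M$ the product $\Pa$ has true cofinality
$\lambda$ modulo this filter.
\end{enumerate}
[Why? If $B\in\cP(\kappa)\cap M$ is not in $D_*$, then $A=\kappa\setminus B$ is in
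$D_*^+\cap M$ and $B\notin D_A$. So $D_*\cap M$ is the intersection of the filters
$D_A\cap M$ for $A\in D_*^+\cap M$. In $M$ each $\bar s^A$ is a scale modulo
$D_A\cap M$. Apply \ref{zfc}(1) in $M$.]

For $z\subseteq\kappa$ let $M_z=L[S,z]$. By $(*)_1$, $(*)_3$ and recursion in $M_z$,
there is a sequence $\langle g_\xi:\xi<\lambda\rangle\in M_z$ such that
\begin{enumerate}
\item[$(*)_4$] (a) it is $<_{D_*}$-increasing and cofinal in $\Pa\cap M_z$;
\item[] (b) $\sup\{g_\xi:\xi\in e_\delta\}<_{D_*}g_\delta$ for every
$\delta<\lambda$.
\end{enumerate}
Let $\bar g^z=\langle g^z_\xi:\xi<\lambda\rangle$ be the first such sequence in the
canonical well ordering of $M_z$. It suffices to show that some $\bar g^z$ is cofinal
in all of $(\Pa,<_{D_*})$.

\medskip\noindent
\underline{Stage C}: For $z\subseteq\kappa$ and $f\in\Pa$, the sets
$X_\xi=\{t:f(t)<g^z_\xi(t)\}$ $(\xi<\lambda)$ are eventually constant modulo $D_*$.

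These sets increase modulo $D_*$. Suppose they are not eventually constant. Then
$\lambda$ of them are distinct, so $\lambda<\theta^-$. Hence $\bar e$ was chosen by
the first of the two rules above.

Work in $N=L[S,T]$, where $T$ is a set of ordinals coding $\bar g^z$ and $f$. Let
$\chi=(\kappa^+)^N$ and $\rho=(\kappa^{+3})^N$, so $\rho\le\sigma<\lambda$. Let
$\langle C_\beta:\beta<\rho\rangle$ be as in \ref{zfc}(2). Let $I$ consist of the
subsets of $\kappa$ which are included, modulo $D_*$, in some $X_\xi$. By our
supposition, if $X\in I$ then $X_\xi\setminus X\in D_*^+$ for all large $\xi$. As
$\rho<\lambda$, we can choose an increasing continuous sequence
$\langle\xi_i:i\le\rho\rangle$ in $\lambda$ such that, writing
\[
X_{\beta,i}=\bigcup\{X_{\xi_j}:j\in C_\beta,\ j\le i\},
\]
we have $X_{\xi_{i+1}}\setminus X_{\beta,i}\in D_*^+$ whenever $X_{\beta,i}\in I$.

Let $\delta=\xi_\rho$. Its cofinality in the universe is at most $\sigma$, so
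$e_\delta\in N$ is closed unbounded in $\delta$. Hence $\{i<\rho:\xi_i\in e_\delta\}$
is a club of $\rho$ in $N$, and it includes some $C_\beta$. By $(*)_4$(b), each
$X_{\beta,i}$ is included in $X_\delta$ modulo $D_*$, so it lies in $I$. If $i<j$ are
in $C_\beta$ then $X_{\beta,j}$ includes $X_{\xi_{i+1}}$ modulo $D_*$, and so
$X_{\beta,i}\subsetneq X_{\beta,j}$. Thus $N$ has a strictly increasing sequence of
subsets of $\kappa$ of length $(\kappa^+)^N$, a contradiction.

\medskip\noindent
\underline{Stage D}: Some $\bar g^z$ is cofinal.

Suppose not. For each $z$ there is $f\in\Pa$ for which none of the sets $X_\xi$ of
Stage C is in $D_*$. Let $A$ be the complement of an $X_\xi$ beyond the point of
stabilization. Then $A\in D_*^+$ and every $X_\xi$ is $D_A$-null. So by
$\AC_{\cP(\kappa)}$ we can choose $A(z)\in D_*^+$ and $f_z\in\Pa$, for
$z\subseteq\kappa$, such that
\begin{enumerate}
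\item[$(*)_5$] every member of $\Pa\cap M_z$ is $\le f_z$ modulo $D_{A(z)}$.
\end{enumerate}
Let $T$ consist of the tuples $(0,z,t)$ with $t\in A(z)$ and the tuples
$(1,z,t,f_z(t))$. Let $M=L[S,T]$ and $\chi=(\kappa^+)^M\le\kappa^+$. The restriction
of $z\mapsto(A(z),f_z)$ to $M$ belongs to $M$.

In $M$ define $z_\eps$ and $A_\eps$ by recursion on $\eps<\chi$. Let $z_\eps$ be the
first subset of $\kappa$ with $\langle A_\eta:\eta<\eps\rangle\in L[z_\eps]$; it
exists because $|\eps|\le\kappa$ in $M$. Let $A_\eps=A(z_\eps)$.

By $(*)_1$, the function $h=\sup\{f_{z_\eps}:\eps<\chi\}$ is in $\Pa\cap M$, and there
is one $\xi<\lambda$ with $h<s^{A_\eps}_\xi$ modulo $D_{A_\eps}$ for all $\eps<\chi$.
Put
\[
k_\eps=\sup\{s^{A_\eta}_\xi:\eta<\eps\},\qquad Z_\eps=\{t:h(t)<k_\eps(t)\}.
\]
The sequence $\langle Z_\eps:\eps<\chi\rangle$ is $\subseteq$-increasing and lies in
$M$. By the choice of $z_\eps$ we have $k_\eps\in\Pa\cap M_{z_\eps}$, so $Z_\eps$ is
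$D_{A_\eps}$-null by $(*)_5$. By the choice of $\xi$ we have
$Z_{\eps+1}\in D_{A_\eps}$. So the sequence is strictly increasing, contradicting
$\chi=(\kappa^+)^M$.
\end{proof}

\begin{theorem}\label{pseudo}
{\rm[}$\AC_{\cP(\kappa)}${\rm]} Let $\bbD$ be a nonempty set of filters on $\kappa$
with $\pstcf(\Pa,<_D)=\lambda$ for all $D\in\bbD$, and let $D_*=\bigcap\bbD$. \Then\
$\pstcf(\Pa,<_{D_*})=\lambda$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\cf(\alpha_t)>\kappa$ for all $t$, and $\AC_\lambda$ holds (as it does
when $\lambda<\theta^-$);
\item[(b)] $\lambda\ge\theta$, with no demand on the $\cf(\alpha_t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), $\AC_\lambda$ gives a scale modulo each $D\in\bbD$, and \ref{true}
applies.

In case (b) assume that the $\alpha_t$ are regular, and let
$Y_0=\{t:\alpha_t<\theta\}$. By $\AC_\kappa$, the set of $f\in\Pa$ which vanish
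outside $Y_0$ is an image of ${}^\kappa\cP(\kappa)$, hence of $\cP(\kappa)$. So for
$D\in\bbD$ it has a bound $h$ modulo $D$, by \ref{basic}(2). Since one of its members
agrees with $h+1$ on $Y_0$, the set $Y_0$ is $D$-null. Hence we may assume that all
the $\alpha_t$ are regular and $\ge\theta$.

The rest is the argument of \cite[1.2]{Sh:955}, phrased with gauges. For $A\in D_*^+$
choose a filter $D_A\supseteq D_*\cup\{A\}$ and a $\lambda$-gauge $r_A$ for it. Let
$r(f)=\sup_Ar_A(f)$, which is $<\lambda$. Given $\xi<\lambda$, choose bounds $h_A$ of
$\{f:r_A(f)\le\xi\}$ modulo $D_A$, and let $h=\sup_Ah_A\in\Pa$. Suppose $r(f)\le\xi$
and $A=\{t:h(t)<f(t)\}$ is in $D_*^+$. Then $h_A<f$ modulo $D_A$, which is impossible.
So $r$ is a $\lambda$-gauge for $D_*$.
\end{proof}

For an infinite cardinal $\tau$, let $\pspcf_\tau(\bar\alpha)$ be the set of pseudo
true cofinalities of $\Pa$ modulo $\tau$-complete filters. The case $\tau=\aleph_1$ is
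that of \cite{Sh:955}, and $\tau=\aleph_0$ allows all filters. Intersections preserve
$\tau$-completeness, so we have:

\begin{conclusion}\label{canon}
[$\AC_{\cP(\kappa)}$] Assume $\cf(\alpha_t)>\kappa$ for all $t$, and
$\lambda\in\pspcf_\tau(\bar\alpha)$. If $\lambda\ge\theta$ or $\AC_\lambda$ holds,
there is a least $\tau$-complete filter $D$ with $\pstcf(\Pa,<_D)=\lambda$. The
corresponding statement for true cofinality holds for every $\lambda$.
\end{conclusion}

\begin{remark}\label{sharp}
The bound is optimal even in $\ZFC$. Let $\kappa$ be regular and $\alpha_t=\kappa$ for
all $t$. Each principal ultrafilter gives true cofinality $\kappa$. Their intersection
is $\{\kappa\}$, and by diagonalization no $\kappa$ functions are pointwise cofinal in
${}^\kappa\kappa$.
\end{remark}

\section{Directedness and generators}

\begin{claim}\label{dir}
{\rm[}$\AC_{\cP(\kappa)}${\rm]} Assume $\cf(\alpha_t)>\kappa$ for all $t$, and
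$\lambda>\kappa$ is a cardinal. Let $\bbE$ be a nonempty set of filters, each giving
$\Pa$ a pseudo true cofinality $>\lambda$. \Then\ every sequence of members of $\Pa$
of length $\le\lambda$ is bounded modulo $E_*=\bigcap\bbE$.
\end{claim}

\begin{proof}
By \ref{basic} we may assume that each $\alpha_t$ is regular and $>\kappa^+$. Suppose
$\bar g=\langle g_\xi:\xi<\rho\rangle$ is unbounded modulo $E_*$, with
$\rho\le\lambda$ minimal. Then $\rho$ is a cardinal $>\kappa^+$. For $A\in E_*^+$
choose a filter $E_A\supseteq E_*\cup\{A\}$ with pseudo true cofinality $>\lambda$.

\medskip\noindent
\underline{Case 1}: $\rho<\theta^-$.

Here the $\ZFC$ argument can be used. By $\AC_\rho$ choose bounds $b_\xi$ of
$\{g_\zeta:\zeta\le\xi\}$ modulo $E_*$, for $\xi<\rho$. Every cofinal subsequence of
$\langle b_\xi:\xi<\rho\rangle$ is unbounded, so $\rho$ is regular by minimality. By
\ref{basic}(2) we can choose, for $A\in E_*^+$, a bound $k_A$ of $\{b_\xi:\xi<\rho\}$
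modulo $E_A$.

The following recursion on $\eps<\kappa^+$ needs no further choice. Let
$h_\eps=\sup\{k_{A_\eta}:\eta<\eps\}$. Let $\xi_\eps<\rho$ be minimal such that the
set $A_\eps=\{t:h_\eps(t)<g_{\xi_\eps}(t)\}$ is in $E_*^+$. At the end let
$\xi=\sup_\eps\xi_\eps<\rho$. Modulo $E_{A_\eps}$ we have
\[
h_\eps<g_{\xi_\eps}\le b_\xi\le k_{A_\eps}\le h_{\eps+1}.
\]
So the sets $\{t:b_\xi(t)\le h_\eps(t)\}$ increase strictly with $\eps<\kappa^+$, a
contradiction.

\medskip\noindent
\underline{Case 2}: $\rho\ge\theta^-$.

Let $Y_0=\{t:\alpha_t<\theta^-\}$. By $\AC_\kappa$, the product
$\prod_{t\in Y_0}\alpha_t$ embeds into $\cP(\kappa)$. So the well orderable set
$\{g_\xi\rest Y_0:\xi<\rho\}$ has cardinality $<\theta^-\le\rho$. By the minimality of
$\rho$, the sequence $\bar g$ is bounded on $Y_0$ modulo $E_*$.

For $A\in E_*^+$ choose a bound $k_A$ of $\bar g$ modulo $E_A$. Coding by tuples as in
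\ref{true}, we get an inner model $M$ of $\ZFC$ containing $Y_0$, $\bar g$ and
$\langle k_A:A\in E_*^+\cap M\rangle$. The set $\cP(\kappa)\cap M$ is well orderable,
so it has cardinality $<\theta^-$. Hence for $t\notin Y_0$,
\[
h(t):=\sup\{k_A(t):A\in E_*^+\cap M\}<\alpha_t.
\]
For $\xi<\rho$ the set $A=\{t\notin Y_0:h(t)<g_\xi(t)\}$ is in $M$. If it were in
$E_*^+$, we would have $k_A<g_\xi$ modulo $E_A$. So $\bar g$ is also bounded outside
$Y_0$ modulo $E_*$, a contradiction.
\end{proof}

\begin{definition}
Fix $\bar\alpha$ and $\tau$. Let $J_{<\lambda}$ be the family of sets which are null
for every $\tau$-complete filter with pseudo true cofinality $\ge\lambda$, and let
$J_{\le\lambda}=J_{<\lambda^+}$. As in \cite[1.4, 1.5]{Sh:955}, a \emph{generator} for
$\lambda\in\pspcf_\tau(\bar\alpha)$ is a set $X\subseteq\kappa$ such that:
\begin{enumerate}
\item[(A)] $J_{\le\lambda}$ is the ideal $J_{<\lambda}+X$ generated by
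$J_{<\lambda}\cup\{X\}$;
\item[(B)] $\Pa$ has pseudo true cofinality $\lambda$ modulo
$J_{<\lambda}+(\kappa\setminus X)$;
\item[(C)] $\lambda\notin\pspcf_\tau(\bar\alpha\rest(\kappa\setminus X))$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{gen}
{\rm[}$\AC_{\cP(\kappa)}${\rm]} Assume $\cf(\alpha_t)>\kappa$ for all $t$.

\noindent 1) If $\lambda\in\pspcf_\tau(\bar\alpha)$ and $\AC_\lambda$ holds, then
$\lambda$ has a generator.

\noindent 2) If ``pseudo'' is omitted throughout the definitions, the same holds
without $\AC_\lambda$.
\end{theorem}

\begin{proof}
We prove both parts together. Let $D$ be the intersection of the $\tau$-complete
filters with (pseudo) true cofinality $\lambda$. By the definitions,
\begin{enumerate}
\item[$(*)$] $J_{<\lambda}=J_{\le\lambda}\cap\dual(D)$.
\end{enumerate}
Each of these filters has a scale, in part (1) by $\AC_\lambda$. So by \ref{true}
there is a scale $\langle g_\xi:\xi<\lambda\rangle$ modulo $D$, and necessarily
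$\lambda>\kappa$.

We find $X\in D\cap J_{\le\lambda}$. If $\kappa\in J_{\le\lambda}$, take $X=\kappa$.
Otherwise \ref{dir} gives a bound $h$ of the scale modulo $J_{\le\lambda}$. Pick $\xi$
with $h<_Dg_\xi$ and let $X=\{t:h(t)<g_\xi(t)\}$.

If $B\in J_{\le\lambda}$ then $B\setminus X\in J_{<\lambda}$ by $(*)$, which gives
(A). If $B\in\dual(D)$ then $B\cap X\in J_{<\lambda}$ by $(*)$. So
$\dual(D)=J_{<\lambda}+(\kappa\setminus X)$, which gives (B). Clause (C) holds because
$X\in D$.
\end{proof}

\section{The amount of choice needed}

\subsection*{(3A) The models}

We now drop Hypothesis \ref{hyp} and start from $V\models\ZFC$. Let
$\bar\kappa=\langle\kappa_t:t<\omega_1\rangle$ be an increasing sequence of measurable
cardinals; note that $\sup_{u<t}\kappa_u<\kappa_t$. Let $U_t$ be a $\kappa_t$-complete
ultrafilter, possibly principal, on a set $Z_t$ of cardinality $\le\kappa_t$.

We use the one point version of Magidor's forcing \cite{Ma} for a discrete set of
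measurables; see also \cite{Fu}. Our ultrafilters need not be normal, so we include
proofs of the standard properties which we need.

A condition in $\bbP$ is a pair $p=(s,\bar B)$. The \emph{stem} $s$ is a finite
partial function on $\omega_1$ with $s(t)\in Z_t$, and $B_t\in U_t$ for
$t\notin\Dom(s)$. A condition is strengthened by adding finitely many values
$s(t)\in B_t$ and shrinking the remaining $B_t$. Conditions with the same stem are
compatible. Write $x\in[p]$ if $s\subseteq x$ and $x(t)\in B_t$ for all
$t\notin\Dom(s)$.

Let $x\in\prod_tZ_t$ be the union of the stems in a generic filter. By density, that
filter is $\{p:x\in[p]\}$, and
\begin{enumerate}
\item[$\boxplus_1$] if $\bar B\in V\cap\prod_tU_t$, then $x(t)\in B_t$ for all but
finitely many $t$.
\end{enumerate}
For finite $a\subseteq\omega_1$, each permutation of $\prod_{t\in a}Z_t$ induces an
automorphism of the dense set of conditions with $a\subseteq\Dom(s)$. Hence
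\begin{enumerate}
\item[$\boxplus_2$] if $x'\in\prod_tZ_t$ differs from $x$ in finitely many places,
then $x'$ is generic and $V[x']=V[x]$.
\end{enumerate}

\begin{claim}\label{prikry}
1) $\bbP$ adds no bounded subsets of $\kappa_0$.

\noindent 2) Let $\langle\gamma_t:t<\omega_1\rangle\in V\cap\Pi\bar\kappa$, and let
$\langle g_t:t<\omega_1\rangle\in V[x]$ with $g_t:\gamma_t\to\kappa_t$. \Then\ there
is $\langle F_t:t<\omega_1\rangle\in V$ with $F_t:Z_t\to\kappa_t$ and
$\Rang(g_t)\subseteq F_t(x(t))$ for all $t$. In particular each $\kappa_t$ stays
regular.
\end{claim}

\begin{proof}
If $u_1<\dots<u_n$, a colouring of $Z_{u_1}\times\dots\times Z_{u_n}$ with fewer than
$\kappa_{u_1}$ colours is constant on a product of sets of measure one. Indeed, the
members of $Z_{u_n}$ induce fewer than $\kappa_{u_n}$ colourings of the shorter
product, so we can use completeness and induction.

1) Let $\dot b$ name a subset of some $\gamma<\kappa_0$. Let $v(s)$ be the set of
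$\eta<\gamma$ forced into $\dot b$ by some condition with stem $s$. Given a condition,
apply the first paragraph to each of the $\aleph_1$ finite sets of coordinates outside
its stem. We get an extension $q$ such that, for stems $s$ of conditions stronger than
$q$, the value $v(s)$ depends only on $\Dom(s)$. Now $\eta\in b$ iff
$\eta\in v(x\rest a)$ for all sufficiently large finite $a$. So $q$ forces
$\dot b\in V$.

2) Let $v_t(s)$ be the set of pairs $(\eta,\zeta)\in\gamma_t\times\kappa_t$ such that
some condition with stem $s$ forces $\dot g_t(\eta)=\zeta$. This is a partial
function, and $v_t$ takes at most $2^{\kappa_t}<\kappa_{t+1}$ values. Given a
condition, we can shrink its sets to get $q$ such that, for stems $s$ of conditions
stronger than $q$, the value $v_t(s)$ depends only on $t$, $s\rest(t+1)$ and
$\Dom(s)$. For this apply the first paragraph to each such triple; fewer than
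$\kappa_u$ triples put a demand on a given coordinate $u$.

For fixed $t$ and $z\in Z_t$, these stems with $s(t)=z$ give fewer than $\kappa_t$
functions $v_t(s)$. Let $F_t(z)<\kappa_t$ be a strict bound of all their ranges. Then
$q$ forces the conclusion.
\end{proof}

Next let $\partial<\kappa_0$ be regular and uncountable. Suppose that in $V$ we are
given surjections $\pi^i_t:Z_t\to Z^i_t$ $(i<\partial,\ t<\omega_1)$ such that
\begin{enumerate}
\item[$\boxplus_3$] if $i<j$, then $\pi^i_t$ factors through $\pi^j_t$ for all but
finitely many $t$.
\end{enumerate}
Let $y_i(t)=\pi^i_t(x(t))$. Let $\bbP_i$ be defined like $\bbP$ from the image
ultrafilters on the sets $Z^i_t$. Taking images coordinatewise gives a map
$\pi^i:\bbP\to\bbP_i$. It is a projection: an extension of $\pi^i(s,\bar B)$ is lifted
by taking preimages inside the sets $B_t$. So $y_i$ is $\bbP_i$-generic.

Let $\mathbf y=\langle y_i/{\rm fin}:i<\partial\rangle$, where $y_i/{\rm fin}$ is the
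set of finite modifications of $y_i$ in $\prod_tZ^i_t$. Let $O_i$ be the class of sets
which are ordinal definable in $V[x]$ from $\mathbf y$, $y_i$ and a member of $V$. By
$\boxplus_3$ these classes increase with $i$. Let $W$ be the class of sets which are
hereditarily in $\bigcup_iO_i$.

The class $O_i$ does not change if $y_i$ is replaced by another member of
$y_i/{\rm fin}$. So the usual argument for hereditarily definable sets shows that $W$
is a transitive model of $\ZF$. It contains $\mathbf y$ and includes each $V[y_i]$.

\begin{claim}\label{model}
1) $W$ satisfies $\DC$ and $\AC_\gamma$ for all $\gamma<\partial$.

\noindent 2) $W$ has the same bounded subsets of $\kappa_0$ as $V$, and each
$\kappa_t$ is regular in $W$.

\noindent 3) For each $f\in W\cap\Pi\bar\kappa$ there are $i<\partial$ and
$\langle F_t:t<\omega_1\rangle\in V$, with $F_t:Z^i_t\to\kappa_t$, such that
$f(t)<F_t(y_i(t))$ for all $t$.
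\end{claim}

\begin{proof}
1) If $X\in W$, then $X\cap O_i$ has a well ordering in $W$: order the definitions,
using a well ordering in $V$ of a large enough set of parameters. Also $\partial$ is
regular in $V[x]$, by \ref{prikry}(1). So given a sequence in $W$ of fewer than
$\partial$ nonempty sets, some $O_i$ meets all of them, and we get a choice function
in $W$.

Let $R\in W$ be a relation on a nonempty set $X$ such that every point has an
$R$-successor. In $V[x]$ there is an infinite $R$-path, and its points lie in some
$X\cap O_i$. This set is well orderable in $W$. By absoluteness of well foundedness,
$W$ has an infinite path too.

2) By \ref{prikry}.

3) By \ref{prikry}(2) applied to $\bbP_i$, it suffices to show that every set of
ordinals $b\in O_i$ is in $V[y_i]$. Let $b=\{\eta:\varphi(\eta,\mathbf y,y_i,v)\}$
with $v\in V$. We claim that $\eta\in b$ iff
\[
\text{there is }p\in\bbP\text{ with }y_i\in[\pi^i(p)]\text{ and }
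p\Vdash\varphi(\check\eta,\dot{\mathbf y},\dot y_i,\check v).
\]
This defines $b$ in $V[y_i]$. If $\eta\in b$, take $p$ in the generic filter.
Conversely, let $p$ be as displayed. By $\boxplus_1$, $x$ obeys $p$ at all but
finitely many coordinates. As $y_i\in[\pi^i(p)]$, we can change $x$ at these
coordinates to get $x'\in[p]$ with the same image $y_i$. By $\boxplus_2$, $x'$ is
generic and gives the same extension. It also gives the same $\mathbf y$. So
$\eta\in b$.
\end{proof}

\subsection*{(3B) A pseudo true cofinality with no generator}

\begin{theorem}\label{nogen}
Assume that each $\kappa_t$ is $2^{\kappa_t}$-supercompact, and $\lambda$ is regular
with $2^{\aleph_1}<\lambda<\kappa_0$. \Then\ there is a model $W$ of
$\ZF+\DC+\AC_{\cP(\omega_1)}+\AC_{<\lambda}$ in which:
\begin{enumerate}
\item[(a)] each $\kappa_t$ is regular, and $\hrtg(\cP(\omega_1))\le\lambda<\kappa_t$;
\item[(b)] $\Pi\bar\kappa$ has pseudo true cofinality $\lambda$ modulo the cofinite
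filter, hence also modulo the cocountable filter;
\item[(c)] $\lambda\in\pspcf_{\aleph_1}(\bar\kappa)$ has no generator.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z_t={}^\lambda\kappa_t$. There is a $\kappa_t$-complete ultrafilter $U_t$ on
$Z_t$ such that
\begin{enumerate}
\item[$(*)$] if $\xi<\lambda$ and $F:{}^\xi\kappa_t\to\kappa_t$, then
$\{z:F(z\rest\xi)<z(\xi)\}\in U_t$.
\end{enumerate}
[Why? Let $j:V\to N$ witness $2^{\kappa_t}$-supercompactness, so
$\cf(j(\kappa_t))>2^{\kappa_t}$. There are at most $2^{\kappa_t}$ such functions $F$.
So we can choose $a_\xi<j(\kappa_t)$, by recursion on $\xi<\lambda$, above all the
ordinals $j(F)(\langle a_\eta:\eta<\xi\rangle)$. Let
$U_t=\{B\subseteq Z_t:\langle a_\xi:\xi<\lambda\rangle\in j(B)\}$.]

Form $W$ with $\partial=\lambda$ and $\pi^\xi_t(z)=z\rest\xi$. By \ref{model}, in $W$
the set $\cP(\omega_1)$ is well orderable of cardinality $<\lambda$. So the stated
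forms of choice and clause (a) hold.

Let $x_\xi=\langle x(t)(\xi):t<\omega_1\rangle\in V[y_{\xi+1}]$, and write $<^*$ for
domination modulo finite. By $(*)$ and $\boxplus_1$, we have $x_\eta<^*x_\xi$ for
$\eta<\xi$. Adding \ref{model}(3), every $f\in W\cap\Pi\bar\kappa$ is $<^*$ some
$x_\xi$. Let $r(f)$ be the first such $\xi$. The function $r$ is definable from
$\mathbf y$, so it is in $W$. The set $\{f:r(f)\le\xi\}$ is bounded by $x_\xi\in W$.
So $r$ is a $\lambda$-gauge, which proves (b).

The principal ultrafilter at $t$ gives true cofinality $\kappa_t>\lambda$. Hence
$J_{\le\lambda}=\{\emptyset\}$. A generator for $\lambda$ would be empty by clause
(A), and then clause (C) would contradict (b).
\end{proof}

\begin{remark}\label{gap}
The step which fails in $W$ is clause (g) in the proof of \cite[1.5(2)]{Sh:955}. There
a $<_D$-increasing $\lambda$-sequence of sets is bounded modulo filters $D_X$ of
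larger pseudo true cofinality. But $D_X$ does not extend $D$, so even a single set of
the sequence may be unbounded modulo $D_X$. Under $\AC_\lambda$ the sets can be
replaced by singletons.
\end{remark}

\subsection*{(3C) A true cofinality with no canonical filter}

A \emph{strong chain} is a sequence $\langle A_i:i<\omega_2\rangle$ of uncountable
subsets of $\omega_1$ such that, for $i<j$, the set $A_i\setminus A_j$ is finite and
$A_j\setminus A_i$ is uncountable. Koszmider \cite{Ko} showed that under
$\square_{\omega_1}$ a c.c.c.\ forcing of cardinality $\aleph_2$ adds one.

\begin{theorem}\label{nofilter}
If $\ZFC$ is consistent with $\aleph_1$ measurable cardinals, then so is the
following theory: $\ZF+\DC+\AC_{\aleph_1}$, $|\cP(\omega_1)|=\aleph_2$, and there are
regular cardinals $\kappa_t>\hrtg(\cP(\omega_1))$ $(t<\omega_1)$ and $\lambda$ such
that:
\begin{enumerate}
\item[(a)] some $\aleph_1$-complete filters give $\Pi\bar\kappa$ true cofinality
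$\lambda$;
\item[(b)] no filter included in all of them gives pseudo true cofinality $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
As usual, we may assume that GCH and $\square_{\omega_1}$ hold together with the
measurables $\kappa_t$. Let $V$ be the extension by Koszmider's forcing, which
preserves the measurables because it is small. Let $\mu=\sup_t\kappa_t$ and
$\lambda=\mu^+$. In $V$ we have $2^{\aleph_1}=\aleph_2$, $2^\mu=\lambda$, and a strong
chain $\langle A_i:i<\omega_2\rangle$.

Let $U_t$ be a normal ultrafilter on $Z_t=\kappa_t$, and let $\partial=\omega_2$. Let
$\pi^i_t$ be the identity if $t\in A_i$ and constant otherwise. Then $\boxplus_3$
holds, and we form $W$. There are only $\mu$ stems, so $\bbP$ has the $\lambda$-chain
condition and $\lambda$ is regular in $V[x]$. By \ref{model} it remains to check (a)
and (b). Let $D_i=\{B\subseteq\omega_1:A_i\setminus B\text{ is countable}\}$.
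\begin{enumerate}
\item[$(*)$] In $W$ we have $\tcf(\Pi\bar\kappa,<_{D_i})=\lambda$ for each
$i<\omega_2$.
\end{enumerate}
[Why? In $V$ let $\delta_t$ be the order type of ${}^{\kappa_t}\kappa_t/U_t$, so
$\kappa_t<\cf(\delta_t)\le\delta_t<\mu$. The product $\prod_t\delta_t$ has cardinality
$\lambda$. Modulo countable, each of its subsets of cardinality $<\mu$ is bounded. As
$\mu$ is singular, so is each subset of cardinality $\mu$. Hence it has a scale of
length $\lambda$ modulo countable. Represent this scale by functions
$F^\xi_t:\kappa_t\to\kappa_t$ $(\xi<\lambda,\ t<\omega_1)$.

Put $f_\xi(t)=F^\xi_t(x(t))$ for $t\in A_i$, and $f_\xi(t)=0$ otherwise. The sequence
$\langle f_\xi:\xi<\lambda\rangle$ is in $V[y_i]\subseteq W$. It is
$<_{D_i}$-increasing by $\boxplus_1$, and cofinal by \ref{prikry}(2) and
$\boxplus_1$.]

Suppose that in $W$ a filter $D\subseteq\bigcap_iD_i$ has a $\lambda$-gauge $r$. Let
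$x_i\in W$ agree with $x$ on $A_i$ and vanish elsewhere. As $\lambda>\omega_2$ is
regular in $V[x]$, the ordinals $r(x_i)$ are bounded in $\lambda$. So some
$h\in W\cap\Pi\bar\kappa$ satisfies $x_i\le h$ modulo $D$, hence modulo $D_i$, for
every $i$.

Apply \ref{model}(3) to $h$. It gives $j<\omega_2$ and $c\in V\cap\Pi\bar\kappa$ with
$h(t)<c(t)$ for all $t\notin A_j$. By $\boxplus_1$, we have $h(t)<x(t)$ for all but
finitely many $t\notin A_j$. But $x(t)\le h(t)$ for all but countably many
$t\in A_{j+1}$, and $A_{j+1}\setminus A_j$ is uncountable. This contradiction proves
(b).
\end{proof}

\begin{thebibliography}{Sh:1005}

\bibitem[AM]{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, in: Handbook
of Set Theory, Springer, 2010, 1149--1227.

\bibitem[Fu]{Fu} G. Fuchs, \emph{The strong Prikry property}, arXiv:1707.06705.

\bibitem[Ko]{Ko} P. Koszmider, \emph{On the existence of strong chains in
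$\wp(\omega_1)/{\rm Fin}$}, J. Symbolic Logic 63 (1998), 1055--1062.

\bibitem[Ma]{Ma} M. Magidor, \emph{How large is the first strongly compact cardinal?
or a study on identity crises}, Ann. Math. Logic 10 (1976), 33--57.

\bibitem[Sh:g]{Sh:g} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29,
Oxford University Press, 1994.

\bibitem[Sh:497]{Sh:497} S. Shelah, \emph{Set theory without choice: not everything on
cofinality is possible}, Arch. Math. Logic 36 (1997), 81--125; arXiv:math/9512227.

\bibitem[Sh:835]{Sh:835} S. Shelah, \emph{PCF without choice}, arXiv:math/0510229.

\bibitem[Sh:938]{Sh:938} S. Shelah, \emph{PCF arithmetic without and with choice},
arXiv:0905.3021.

\bibitem[Sh:955]{Sh:955} S. Shelah, \emph{Pseudo PCF}, Israel J. Math. 201 (2014),
185--231; cited from arXiv:1107.4625, version dated November 6, 2011.

\bibitem[Sh:1005]{Sh:1005} S. Shelah, \emph{ZF + DC + AX$_4$}, arXiv:1411.7164.

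\end{thebibliography}

\end{document}
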